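\documentclass[journal,draftcls,onecolumn,letterpaper,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Non-Stationary Average-Reward Reinforcement Learning Without Prior Knowledge\\ and the Audited CuSum Learner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reinforcement learning is studied in a communicating Markov decision process whose rewards and transitions change over time. The agent is not told how often the process changes, how much it changes, or how large its diameter is. Regret of the optimal order in the horizon $T$ has so far required one of these quantities as an input. Without any of them, the best known bound contains a term of order $T^{3/4}$. The difficulty is that samples from before a change can make a well-connected process look badly connected. A procedure is proposed in which CuSum statistics decide when old samples are discarded and when an inflated guess of the diameter is withdrawn. With $S$ states, $A$ actions and $L$ stationary segments of diameters $D_1,\ldots,D_L$, its dynamic regret is $\tO\big(S\sqrt{AT(D_1+\cdots+D_L)}\big)$. With total variation $V$ and diameters at most $D$, it is $\tO\big((D^2S^2AV)^{1/3}T^{2/3}+S\sqrt{DAT}\big)$. Both bounds hold without prior knowledge and improve on those known for a given diameter. Up to logarithmic factors, they are optimal in every parameter except $S$.
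\end{abstract}

\section{Introduction}

Learning to control an unknown Markov decision process (MDP) from a single trajectory is a classical problem of adaptive control \cite{BK97}, and its modern finite-time theory goes back to \cite{JOA10}. It arises in inventory management, repeated auctions and traffic control, where the dynamics seldom stay fixed for long \cite{CSZ20}. In such applications the agent should do almost as well as the policy that is currently optimal. The accumulated shortfall is known as the \textit{dynamic regret}.

Besides the numbers $S$ and $A$ of states and actions and the horizon $T$, three quantities govern this problem. They are the number $L$ of stationary segments, the total variation $V$ of the model, and the diameter $D$, which is the time needed to travel between two states. The literature falls into two groups, according to whether any of the three is supplied to the agent.

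In the first group, the amount of change determines a restart period or a sliding window. Given $L$, the methods of \cite{JOA10,GOA18} have regret of order $L^{1/3}T^{2/3}$, and bounds in terms of a known variation were obtained in \cite{OGA19,CSZ20}. The strongest results are those of Wei and Luo \cite{WL21}, namely
\begin{equation}\label{eq:WL}
\tO\big(DS\sqrt{ALT}\big)\quad\text{and}\quad \tO\big(D(S^2AV)^{1/3}T^{2/3}+DS\sqrt{AT}\big).
\end{equation}
They obtain both bounds when $D$ is given, the first when $L$ is given, and the second when $V$ is given.

In the second group, no such input is allowed. For bandits, the optimal rates were attained up to logarithmic factors in \cite{AGO19,CLLW19}, and recently even against an oblivious adversary \cite{Z26}. Episodic MDPs are covered by \cite{WL21}. For average-reward MDPs, however, the method of \cite{CSZ20} has regret of order $V^{1/4}T^{3/4}$. The parameter-free method of \cite{WL21} adds to \eqref{eq:WL} a term of order $T^{3/4}$, which is present even if the environment never changes. As far as we know, whether this term can be removed has remained open.

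The obstacle, identified in \cite{CSZ20}, is that a model fitted to samples from both sides of a change can have an enormous diameter, although every true model has a small one. A similar effect occurs in sequential change diagnosis. There, Warner and Fellouris \cite{WF22} showed that pre-change data can systematically mislead the statistic that identifies the new regime. Their remedy is to erase this statistic whenever a companion CuSum statistic \cite{Page54} returns to zero, so that the data decide what is forgotten and no window has to be tuned. The present work carries this idea over to reinforcement learning, where the identifying statistic is a learned model.

Our first goal is to remove the $T^{3/4}$ term. We construct a procedure that (i) is given none of $L$, $V$ and $D$, (ii) achieves both rates in \eqref{eq:WL}, and (iii) improves their leading terms by the factors $D^{1/2}$ and $D^{1/3}$, respectively. Its auxiliary learners live for one excursion of a CuSum statistic. Its guess of the diameter is challenged at random times by a second family of CuSum statistics, which we call an \textit{audit}.

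Our second goal is to replace the largest diameter by the diameters that actually occur. The product $DL$ becomes the sum of the diameters of the segments, so that one badly connected segment does not inflate the cost of all the others. We are not aware of an earlier bound of this form, with or without prior knowledge.

Several other ingredients are borrowed. Fresh learners launched at random on many scales come from \cite{AGO19,CLLW19,WL21}, and the two reward tests follow \cite{WL21}. Optimistic planning comes from \cite{JOA10} and the widening of confidence sets from \cite{CSZ20}. The variance argument that gives $\sqrt D$ in place of $D$ is adapted from the stationary analysis in \cite{FPL20}. The order of the checks in an audit is a variant of the restart schedule of \cite{LSZ93}, and the diameter of a stationary MDP was estimated by other means in \cite{TPVL21}.

Section~\ref{sec:problem} formulates the problem and Section~\ref{sec:learner} describes the optimistic learner on which we build. Section~\ref{sec:procedure} defines the proposed procedure, and Section~\ref{sec:effect} explains informally how it handles pre-change data. Section~\ref{sec:analysis} contains the analysis, with the main result in Theorem~\ref{th:main}, and Section~\ref{sec:conclusion} concludes. The longer proofs are in Appendices A--E.

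As for notation, $[n]\equiv\{1,\ldots,n\}$, $x^+\equiv\max\{x,0\}$, and $\one(\cdot)$ is an indicator. For a distribution $Q$ and a function $f$, we write $Qf$ or $Q[f]$ for the mean of $f$ under $Q$, and $\|f\|$ for the supremum norm. The constants in $O(\cdot)$ are universal, and $\tO(\cdot)$ also hides powers of $\log(SAT/\delta)$, where $\delta$ is the confidence parameter.

\section{Problem Statement}\label{sec:problem}

Let $S,A,T\ge2$. At step $t\in[T]$ the agent is in state $s_t\in[S]$ and chooses an action $a_t\in[A]$. It then observes an outcome
$$o_t=(R_t,s_{t+1})\in\cO\equiv\{0,1\}\times[S],$$
drawn from $P_t(\cdot\,|\,s_t,a_t)$, which consists of a reward and the next state. A generic outcome is written $(R,s')$. Rewards in $[0,1]$ that are drawn independently of the next state reduce to this case by randomized rounding.

We denote by $J_t$ the optimal long-run average reward of the stationary MDP with kernel $P_t$. We denote by $\diam(P_t)$ its diameter, i.e., the maximum over distinct states $s,b$ of the smallest expected time in which a policy reaches $b$ from $s$. As in \cite{CSZ20,WL21}, the dynamic regret is
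$$\cR_T\equiv\sum_{t=1}^T(J_t-R_t).$$
The distance between two kernels is $\|P-P'\|\equiv\max_{s,a}\|P(\cdot\,|\,s,a)-P'(\cdot\,|\,s,a)\|_1$. For a partition of $[T]$ into intervals $I_1,\ldots,I_L$ we set
\begin{equation}\label{eq:partition}
D_i\equiv\max_{t\in I_i}\diam(P_t),\qquad \omega_i\equiv\max_{t,t'\in I_i}\|P_t-P_{t'}\|,\qquad \varepsilon\equiv\max_{i\in[L]}D_i\,\omega_i .
\end{equation}
We seek a single procedure whose regret is $\tO\big(S\sqrt{AT\sum_iD_i}+\varepsilon T\big)$ for every partition.

\subsection{Assumptions}
The kernels $P_1,\ldots,P_T$ are fixed before the interaction starts, and each has a finite diameter. The agent is given only $S$, $A$, $T$ and a confidence parameter $\delta\in(0,1)$.

\subsection{Example: abrupt changes and drift}
If the kernel is constant on each of $L$ segments, then these segments form a partition with $\varepsilon=0$. If instead it drifts, let $V\equiv\sum_{t<T}\|P_{t+1}-P_t\|$ and $D\equiv\max_t\diam(P_t)$. For any $w>0$, start a new interval whenever the variation accumulated in the current one would exceed $w$. This gives a partition with
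\begin{equation}\label{eq:greedy}
L\le1+V/w\quad\text{and}\quad\varepsilon\le Dw .
\end{equation}

\section{The Optimistic Learner}\label{sec:learner}

Throughout the paper we set
$$\iota\equiv\lceil c_0\log(SAT/\delta)\rceil,\qquad\kappa(d)\equiv d\,S^2A\,\iota^3,$$
where $c_0$ is a sufficiently large universal constant. In particular, $\iota$ exceeds any fixed constant, and any fixed multiple of $\log T$, that appears below.

Suppose that a pair $(s,a)$ has been sampled $N$ times, with empirical distribution $\hP$ on $\cO$, taken to be uniform if $N=0$. Let $u\equiv S\iota/(N+1)$. The confidence set of \textit{width} $w$ is the set $\cC(s,a)$ of distributions $Q$ on $\cO$ such that
\begin{equation}\label{eq:set}
|Qf-\hP f|\le\hP[f^2]+u+w\|f\|\qquad\text{for all } f:\cO\to[-\tfrac12,\tfrac12].
\end{equation}

A \textit{learner} has a \textit{precision} $\rho\in(0,1]$ and a \textit{guess} $d\ge1$ of the diameter. It starts with no samples, records only the steps at which it acts, and uses the width $w=\rho/d$. Its \textit{plan} is a solution $(g,h)$, with $g\in[0,1]$ and $\min h=0$, of
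\begin{equation}\label{eq:plan}
g+h(s)=\max_{a\in[A]}\ \max_{Q\in\cC(s,a)}Q[R+h(s')],\qquad s\in[S].
\end{equation}
A solution exists (Appendix B), and the initial plan is $(1,0)$. The learner plays a maximizing action of its current plan. It replans immediately after any step at which some $N+1$ becomes a power of two. We say that it \textit{overflows} if the new plan has $\max h>d$.

A pair $(g,h)$ is said to \textit{dominate} a kernel $P$ if $g+h(s)\ge P(\cdot\,|\,s,a)[R+h(s')]$ for all $s$ and $a$. A plan dominates every kernel that lies in its confidence sets.

\begin{lemma}\label{lem:dominate}
If $(g,h)$ dominates $P_t$ and $g\le1$, then $g\ge J_t$ and $\max h-\min h\le\diam(P_t)$.
\end{lemma}
\begin{IEEEproof}
Summing the inequality along the trajectory of any policy gives $g\ge J_t$. The inequality also implies $h(s)\ge-1+P_t(\cdot\,|\,s,a)[h(s')]$. Summing this along the fastest policy from $s$ to a maximizer of $h$ gives $h(s)\ge\max h-\diam(P_t)$.
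\end{IEEEproof}

\section{The Proposed Procedure}\label{sec:procedure}

\subsection{Checks and audits}
A \textit{check of range $k$} tests whether every state can be reached from every other in about $k$ steps. It starts with no samples, uses the width $w=1/(\iota k)$, and makes at most $\kappa(1)$ \textit{trips}. A trip to a target $b$ freezes the confidence sets and computes
$$W_k(s)=\one(s=b),\qquad W_j(b)=1,\qquad W_j(s)=\max_a\max_{Q\in\cC(s,a)}Q[W_{j+1}(s')]\quad(s\ne b),$$
for $j=k-1,\ldots,0$. It plays the maximizing actions until it reaches $b$, in which case it \textit{succeeds}, or until $k$ steps have elapsed.

The check keeps a CuSum statistic $Z_{sb}$, initially $0$, for each ordered pair of distinct states. Before each trip it selects the first pair, in a fixed order, with $Z_{sb}<\iota$. If the current state is not $s$, it makes a trip to $s$, called a \textit{transfer}. Otherwise it makes a trip to $b$, called a \textit{test}, and updates
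\begin{equation}\label{eq:Z}
Z_{sb}\leftarrow\big(Z_{sb}+\one(\text{success})-\one(\text{failure})\big)^+ .
\end{equation}
The check \textit{passes} as soon as all these statistics equal $\iota$, and it fails if the trips run out first. It takes at most $\kappa(k)$ steps.

An \textit{audit} of the guess $d$ consists of $\lfloor d/16\rfloor$ consecutive checks. The range of the $j$th check is the largest power of two that divides $j$, so the ranges are $1,2,1,4,1,2,1,8,\ldots$. The audit passes as soon as one of its checks does.

\subsection{Blocks and probes}
A \textit{block} is specified by a guess $d$, a precision $\eta\in\{1,\frac12,\frac14,\ldots\}$ and a level $y\in[0,1]$. We write
$$\kappa\equiv\kappa(d),\qquad n\equiv\kappa/\eta^2,\qquad H\equiv\kappa/\eta=\eta n=\sqrt{\kappa n}.$$
The block lasts at most $n$ steps. It has a new \textit{main} learner of precision $\eta$. For each $\rho\in\{1,\frac12,\ldots,\eta\}$ it also has a \textit{probe}, which consists of a statistic $Y_\rho$, initially $0$, and of a learner of precision $\rho$ whenever $Y_\rho>0$. All learners use the guess $d$. Each step proceeds as follows.
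\begin{enumerate}
\item Independent coins are tossed. With probability $\rho/H$, probe $\rho$ is \textit{launched}: it receives a new learner and $Y_\rho$ is set to $2\kappa/\rho$. With probability $1/H$, an audit of $d$ is launched, unless one is in progress.
\item If an audit is in progress, it acts. Otherwise the probe with the largest $\rho$ among those with $Y_\rho>0$ acts. If there is no such probe, the main learner acts.
\item If probe $\rho$ acted, then
\begin{equation}\label{eq:Y}
Y_\rho\leftarrow\min\big\{(Y_\rho+R_t-y-\rho)^+,\ 2\kappa/\rho\big\},
\end{equation}
and \textit{its learner is erased if $Y_\rho$ has returned to $0$}.
\item An \textit{alarm} is raised if an audit has passed, or if
\begin{equation}\label{eq:tests}
\sum_{j=t_0}^t(y-R_j)>13\iota^2H\qquad\text{or}\qquad\max_{t_0\le t'\le t}\ \frac{\sum_{j=t'}^t(R_j-y)}{\sqrt{\kappa\,(t-t'+1)}}>1,
\end{equation}
where $t_0$ is the first step of the block.
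\end{enumerate}
An alarm or an overflow ends the block at once, with the alarm taking precedence. When a block ends, its learners and any audit in progress are discarded.

\subsection{Epochs and stages}
An \textit{epoch} with guess $d$ begins with an \textit{opening audit} of $d$, which raises an alarm if it passes. The epoch then runs blocks with $\eta=1,\frac12,\frac14,\ldots$. The first block has $y=1$. Each later block has
$$y=\min\{1,\ \bar R+8\iota^2\eta\},$$
where $\bar R$ is the average reward over all steps of the preceding block. An overflow ends the epoch and starts one with guess $2d$.

A \textit{stage} is a sequence of epochs that starts with $d=1$ and ends at the first alarm, or at step $T$. The \textit{Audited CuSum learner} runs one stage after another and carries no data between them.

\section{The Effect of Pre-Change Data}\label{sec:effect}

This section is informal and is not used in the proofs. Consider, in the spirit of \cite{CSZ20}, two states and two actions. Before the change, action 1 switches the state and action 2 keeps it. After the change, the roles are reversed. Both models have diameter 1. An agent that plays action 2 for $N$ steps before the change, and action 1 for $N$ steps after it, never leaves its state. It would probably see the same data in a stationary MDP of diameter much larger than $N$.

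Thus an overflow has two possible causes, which call for opposite responses. If the diameter is large, the guess should be doubled. If the samples are stale, it should not be, since a few changes could otherwise make the guess huge and the tests in \eqref{eq:tests} useless.

The proposed procedure always doubles the guess, and then keeps trying to refute it with new samples. In a stationary environment a doubled guess is justified, so no audit passes. If the guess is far too large, an audit passes unless it is disturbed by changes. A burst of changes can defeat the opening audit. However, the later audits occur at random times, and defeating all of them takes so many changes that the target bound covers the resulting regret.

The two CuSum recursions keep this affordable. By \eqref{eq:Y}, a probe loses at most its head start, up to one step, whatever the environment and the guess may be. A probe launched after a change has only post-change samples, and it stays alive if the new regime is sufficiently better than $y$. By \eqref{eq:Z}, the failures that a check suffers while its model is poor are forgotten, rather than having to be outweighed by successes for the same pair.

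\section{Performance Analysis}\label{sec:analysis}

We fix a partition, with the quantities in \eqref{eq:partition}. Until Theorem~\ref{th:main} we assume that $\varepsilon\le1/(128\iota)$. All statements up to that theorem hold on an event $\cE$ of probability at least $1-\delta$, which is defined in Appendix A. We denote by $k_i$ the power of two in $[64D_i,128D_i)$, and for a set of steps $X$ we put
$$\cK(X)\equiv\sum_{i:\,I_i\cap X\ne\emptyset}\kappa(D_i).$$

\subsection{Learners and probes}

\begin{lemma}\label{lem:sets}
If the samples of a learner or a check were collected in $I_i$, and its width satisfies $w\ge\omega_i$, then its confidence sets contain $P_t$ for every $t\in I_i$. Moreover, if $P,Q\in\cC(s,a)$, $\lambda>0$ and $\lambda\|f\|\le1/2$, then
\begin{equation}\label{eq:transfer}
|Qf-Pf|\le3\lambda P[f^2]+5u/\lambda+4w\|f\|.
\end{equation}
\end{lemma}
\begin{IEEEproof} Appendix B. \end{IEEEproof}

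A guess may be smaller than the true diameter without having caused an overflow. For this reason we do not compare rewards with $J_t$ directly. We denote by $g_{i,d}$ the smallest $g$ for which there is an $h:[S]\to[0,d]$ such that $(g,h)$ dominates $P_t$ for every $t\in I_i$. The pair $(1,0)$ is feasible, so the minimum exists by compactness and lies in $[0,1]$.

\begin{lemma}\label{lem:learner}
(i) Suppose that a learner of precision $\rho$ is created in $I_i$ and that $\omega_i\le\rho/d$. Then every plan it computes in $I_i$ dominates $P_t$ for all $t\in I_i$. Over any $m$ consecutive steps of its own in $I_i$,
$$\sum(g_t-R_t)\le10\rho m+\kappa(d)/\rho,$$
where $g_t$ is the gain of the plan in use at step $t$.

(ii) For any guess $d$ and any $m$ consecutive steps in $I_i$, no matter who acts, $\sum(R_t-g_{i,d})\le\sqrt{\kappa(d)\,m}$.
\end{lemma}
\begin{IEEEproof} Appendix B. \end{IEEEproof}

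The next bound makes no assumption about the environment or the guess.

\begin{lemma}\label{lem:cost}
Consider $\ell$ consecutive steps of a block and one of its precisions $\rho$. Over those of the steps at which an audit, or a probe of precision at least $\rho$, acts,
$$\sum(y+\rho-R_t)\le10\iota\eta\ell+3\iota^2\kappa/\rho.$$
Moreover, audits take at most $2\iota^2H$ steps of the block.
\end{lemma}
\begin{IEEEproof} Appendix D. \end{IEEEproof}

\subsection{Audits}

\begin{lemma}\label{lem:check}
Consider a check of range $k$, all of whose steps lie in $I_i$.

(i) If $k=k_i$, then the check does not fail.

(ii) If $\omega_i\le1/(4k)$ and $\diam(P_t)\ge8k$ for some $t\in I_i$, then the check does not pass.
\end{lemma}
\begin{IEEEproof} Appendix C. \end{IEEEproof}

As a consequence, a large guess survives its opening audit only if the stage has met diameters with a large sum.

\begin{lemma}\label{lem:audit}
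The first $j$ checks of an audit take at most $\iota\kappa(j)$ steps. In a stage $X$, each opening audit takes at most $256\,\iota\,\cK(X)$ steps, and each block has $\kappa\le4096\,\cK(X)$.
\end{lemma}
\begin{IEEEproof}
Every check takes at least one step, so we may assume $j\le T$. The first $j$ ranges sum to at most $j(1+\log_2j)\le j\iota$, which gives the first claim.

Among any $2k_i$ consecutive checks, one has range exactly $k_i$. If more than $2k_i$ checks of an audit began in $I_i$, the first $2k_i$ of them would lie in $I_i$ and fail, contrary to Lemma~\ref{lem:check}(i). Hence an audit in $X$ has at most $256\,\cK(X)/\kappa(1)$ checks, which gives the second claim. Blocks are run only after all $\lfloor d/16\rfloor$ checks of the opening audit have failed. This gives the third claim for $d\ge16$, and it is trivial for $d<16$.
\end{IEEEproof}

\subsection{False alarm control}

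\begin{theorem}\label{th:false}
A stage that is contained in $I_i$ and ends with an alarm has more than $\kappa(D_i)/(8\varepsilon^2)$ steps. In particular, there is no such stage when $\varepsilon=0$.
\end{theorem}
\begin{IEEEproof} Appendix D. \end{IEEEproof}

\subsection{Delay analysis}
The following lemma holds whatever has happened before the launch, because the learner of a probe has no earlier samples.

\begin{lemma}\label{lem:detect}
Let $\rho$ be a precision of a block such that
$$\rho\ge\iota^2\eta,\qquad\omega_i\le\rho/d,\qquad\max_{t\in I_i}J_t\ge y+11\rho,$$
and let $m\equiv\iota^3\kappa/\rho^2$. If probe $\rho$ is launched at step $t$ and $\{t,\ldots,t+m-1\}\subseteq I_i$, then the block ends no later than step $t+m-1$.
\end{lemma}
\begin{IEEEproof} Appendix E. \end{IEEEproof}

\begin{theorem}\label{th:block}
If $X$ is the set of steps of a block, then
$$\sum_{t\in X}(J_t-R_t)=O\Big(\iota^2H+\iota\,\cK(X)+\sqrt{\iota^3\,\cK(X)\,|X|}+\varepsilon|X|\Big).$$
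\end{theorem}
\begin{IEEEproof} Appendix E. \end{IEEEproof}

\subsection{The regret bound}

\begin{theorem}\label{th:main}
There is a universal constant $C$ such that, for every sequence of kernels with finite diameters and every partition of $[T]$ into intervals, the Audited CuSum learner satisfies
$$\cR_T\le C\iota^6\left(S\sqrt{AT\sum_{i=1}^LD_i}+\varepsilon T\right)$$
with probability at least $1-\delta$.
\end{theorem}
\begin{IEEEproof}
If $\varepsilon>1/(128\iota)$, the claim follows from $\cR_T\le T$. Otherwise we work on $\cE$.

Consider a stage $X$, and write $\tau=|X|$ and $\cK=\cK(X)$. The stage has at most $\iota$ epochs, because an opening audit that does not pass takes at least $\lfloor d/16\rfloor$ steps. Each epoch has at most $\iota$ blocks. The first block of an epoch has $n=\kappa$. A later one has $n\le4\tau$, since its predecessor was completed. By Lemma~\ref{lem:audit}, every block therefore has $H=O(\cK+\sqrt{\cK\tau})$.

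Lemma~\ref{lem:audit} and Theorem~\ref{th:block} now bound the regret of the stage by $O(\iota^4\cK+\iota^4\sqrt{\cK\tau}+\varepsilon\tau)$. This regret is also at most $\tau$, and $\min\{\tau,\cK\}\le\sqrt{\cK\tau}$. Hence it is
\begin{equation}\label{eq:stage}
O\big(\iota^4\sqrt{\cK\tau}+\varepsilon\tau\big).
\end{equation}

If the stage lies in one interval and ends with an alarm, then $\sqrt{\cK\tau}\le\sqrt8\,\varepsilon\tau$ by Theorem~\ref{th:false}. All such stages together contribute $O(\iota^4\varepsilon T)$. Every other stage is the last one or meets at least two intervals. An interval meets at most three of these stages, so their values of $\cK$ sum to at most $3\sum_i\kappa(D_i)$. By \eqref{eq:stage} and the Cauchy--Schwarz inequality, they contribute
$$O\Big(\iota^4\sqrt{T\,S^2A\iota^3\textstyle\sum_iD_i}+\varepsilon T\Big).$$
\end{IEEEproof}

\begin{corollary}\label{cor:both}
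Suppose that the kernel is constant on each of $L$ segments, with diameters $D_1,\ldots,D_L\le D$, and that its total variation is $V$. Then, with probability at least $1-\delta$,
$$\cR_T=\tO\left(\min\left\{S\sqrt{AT(D_1+\cdots+D_L)},\ \ (D^2S^2AV)^{1/3}T^{2/3}+S\sqrt{DAT}\right\}\right).$$
\end{corollary}
\begin{IEEEproof}
The first bound corresponds to the partition into segments. For the second, we may assume $V>0$, and we use \eqref{eq:greedy} with $w=(S^2AV/(DT))^{1/3}$. Both partitions are deterministic, so Theorem~\ref{th:main} can be applied to the better one.
\end{IEEEproof}

\noindent\textbf{Remark:} Suppose that $S,A\ge10$, $D\ge20\log_AS$ and $\ell\ge DSA$. By \cite[Theorem 5]{JOA10}, every algorithm has expected regret at least $0.015\sqrt{DSA\ell}$ over $\ell$ steps on some MDP of diameter $D$, from any initial state. Choose such MDPs one after another, with lengths proportional to their diameters $D_i$. This gives a lower bound of order $\sqrt{SAT\sum_iD_i}$ when $T\ge2SA\sum_iD_i$. For drift, a lower bound of order $(D^2SAV)^{1/3}T^{2/3}$ is given in \cite{Mao20}. Thus the two bounds of Corollary~\ref{cor:both} are optimal up to logarithms and the factors $S^{1/2}$ and $S^{1/3}$, respectively.

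\medskip
\noindent\textbf{Remark:} If $T$ is unknown, the procedure can be restarted on periods of lengths $2^j$, with confidence parameters $2^{-j}\delta$, $j\ge1$. The bounds of the periods sum to a bound of the same form.

\section{Conclusion}\label{sec:conclusion}

We have shown that the rates $\sqrt{LT}$ and $V^{1/3}T^{2/3}$ can be attained in communicating MDPs when neither the amount of change nor the diameter is known. The dependence on the diameters is optimal up to logarithms, and the first bound adapts to each of them.

The dependence on $S$ is not settled here. In stationary MDPs the extra factor $\sqrt S$ can be removed from the leading term \cite{ZJ19}. In our procedure, however, the cost of starting a learner also determines how often probes can be launched, so lower-order terms would have to be improved as well. It also remains open whether the diameter can be replaced by the span of the optimal bias function. Finally, our results concern regret only. We have not analyzed the cost of planning, and the constants and powers of $\iota$ were chosen to keep the proofs short rather than for practical use.

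\appendices

\section{Concentration Inequalities}

We use Ville's inequality: a non-negative supermartingale that starts from $1$ ever exceeds $e^x$ with probability at most $e^{-x}$.

\begin{lemma}\label{lem:coins}
Let $B_1,B_2,\ldots$ be adapted events and $q_1,q_2,\ldots$ be predictable. Each of the following statements fails with probability at most $e^{-\iota}$.

(i) If each $B_t$ has conditional probability at most $q_t$, then $\sum_{t\le m}\one(B_t)\le2\sum_{t\le m}q_t+\iota$ for all $m$.

(ii) If each $B_t$ has conditional probability $q_t$, then the $q_t$ that precede the first occurrence sum to at most $\iota$.
\end{lemma}
\begin{IEEEproof}
The processes $\exp\sum_{t\le m}(\one(B_t)-2q_t)$ and $\prod_{t\le m}e^{q_t}\one(B_t^c)$ are supermartingales.
\end{IEEEproof}

In the next lemma, $\Exp_t$ denotes expectation given everything that precedes the outcome $o_t$, and ``predictable'' refers to the same information.

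\begin{lemma}\label{lem:potential}
Let $d\ge1$ and $0<\lambda\le1/(16d)$. At a predictable set of steps, let $x_t\in[0,d]$ and $e_t\ge0$ be predictable, and let $x'_t\in[0,d]$ and $z_t\in[-1,1]$ be revealed with $o_t$. Suppose that
$$\Exp_t[x'_t-x_t+z_t]\le6\lambda\,\Exp_t[(x'_t-x_t)^2]+e_t .$$
Then, except with probability $e^{-\iota}$, for every $m$ the first $m$ of these steps satisfy
$$\sum z_t\le\sum e_t+18\lambda dm+\iota/\lambda+dG.$$
Here $G$ is the number of groups into which the $m$ steps are split by starting a new group whenever $x$ differs from the preceding $x'$.
\end{lemma}
\begin{IEEEproof}
Let $\Phi(x)=x-8\lambda x^2$. On $[0,d]$ this function is non-decreasing and $1$-Lipschitz, with values in $[0,d]$. Put $v_t=\Exp_t[(x'_t-x_t)^2]$, $c_t=1-16\lambda x_t\in[0,1]$, and
$$\xi_t=\Phi(x'_t)-\Phi(x_t)+z_t=c_t(x'_t-x_t+z_t)+(1-c_t)z_t-8\lambda(x'_t-x_t)^2 .$$
Then $\Exp_t\xi_t\le e_t+16\lambda d-2\lambda v_t$. Since $|\xi_t|\le|x'_t-x_t|+1$, we also have $\Exp_t\xi_t^2\le2v_t+2$ and $|\lambda\xi_t|\le1$. Therefore
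$$\Exp_te^{\lambda\xi_t}\le1+\lambda\Exp_t\xi_t+\lambda^2\Exp_t\xi_t^2\le e^{\lambda(e_t+18\lambda d)}.$$
Ville's inequality gives $\sum\xi_t\le\sum e_t+18\lambda dm+\iota/\lambda$. Within each group, the increments of $\Phi$ telescope to at least $-d$.
\end{IEEEproof}

We now define $\cE$. Every probabilistic inequality in Appendices B--E is an instance of Ville's inequality, used directly or through the two lemmas above. An instance is indexed by its starting step and by at most a type of learner or coin, a pair of states, a state--action pair, and two dyadic parameters. If the object concerned does not exist at that step, or while a predictable hypothesis is violated, the supermartingale is held constant.

There are at most $(SAT)^c$ instances, for a universal $c$ that does not depend on $c_0$. Each fails with probability at most $e^{-\iota/4}$, where in Lemma~\ref{lem:sets} this already includes the union over a grid of functions. We let $\cE$ be the event that none fails. For $c_0$ large enough, $\Pro(\cE)\ge1-\delta$.

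\section{Properties of the Optimistic Learner}

\begin{IEEEproof}[Existence of a plan]
The sets $\cC(s,a)$ are compact. For a small $\alpha>0$, each contains the mixture of $\hP$ and the uniform distribution with weights $1-\alpha$ and $\alpha$. For $\beta\in(0,1)$, let $U_\beta$ be the fixed point of the contraction
$$U\mapsto\max_a\max_{Q\in\cC(\cdot,a)}Q[R+\beta U(s')],$$
so that $0\le(1-\beta)U_\beta\le1$. Using the mixture at a minimizer of $U_\beta$ gives $(1-\beta)\min U_\beta\ge(\alpha\beta/S)(\max U_\beta-\min U_\beta)$. Hence the pairs $\big((1-\beta)\min U_\beta,\ U_\beta-\min U_\beta\big)$ stay bounded as $\beta\to1$, and any limit point solves \eqref{eq:plan}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sets}]
If $N=0$, then $\cC(s,a)$ contains every distribution. Otherwise let $t_1,\ldots,t_N$ be the steps at which $(s,a)$ was sampled, and let $\bar P$ be the average of the distributions $P_{t_j}(\cdot\,|\,s,a)$.

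Since $e^{x-x^2}\le1+x$ for $x\ge-1/2$, for each $f$ with $\|f\|\le1/2$ the process
$$\exp\sum_j\big(f(o_{t_j})-f(o_{t_j})^2-P_{t_j}(\cdot\,|\,s,a)f\big)$$
is a supermartingale. We apply Ville's inequality at level $\ell=2S\log(T+1)+\iota/4$ to all such $f$ whose values are multiples of $1/T$. They form a symmetric set of at most $(T+1)^{2S}$ functions. Rounding a general $f$ towards zero then gives
$$|\hP f-\bar Pf|\le\hP[f^2]+\ell/N+2/T\le\hP[f^2]+u .$$
The first claim follows, because $|\bar Pf-P_t(\cdot\,|\,s,a)f|\le\omega_i\|f\|$ for $t\in I_i$.

For the second claim, let $\|f\|\le1/2$. Applying \eqref{eq:set} to $P$ and the function $f^2$ gives
$$\hP[f^2]\le P[f^2]+\tfrac14\hP[f^2]+u+\tfrac12w\|f\|.$$
Consequently,
$$|Qf-Pf|\le2\hP[f^2]+2u+2w\|f\|\le3P[f^2]+5u+4w\|f\|.$$
Replacing $f$ by $\lambda f$ yields \eqref{eq:transfer}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:learner}]
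(i) The statement about domination follows from Lemma~\ref{lem:sets}. A plan that is used has not overflowed, so $0\le h\le d$. At a step $t$ of the learner, let $Q$ attain the maximum in \eqref{eq:plan}, let $P=P_t(\cdot\,|\,s_t,a_t)$, and put
$$\phi(R,s')=R+h(s')-h(s_t)-g_t .$$
Then $Q\phi=0$, $\|\phi\|\le2d$ and $\phi^2\le2(h(s')-h(s_t))^2+2$. With $\lambda=\rho/(16d)$ and $w=\rho/d$, inequality \eqref{eq:transfer} gives
$$-P\phi\le6\lambda P[(h(s')-h(s_t))^2]+e_t,\qquad e_t\equiv6\lambda+5u_t/\lambda+8\rho,$$
where $u_t$ is the value of $u$ at $(s_t,a_t)$ when the plan was computed. We can thus apply Lemma~\ref{lem:potential} with $x_t=d-h(s_t)$, $x'_t=d-h(s_{t+1})$ and $z_t=g_t-R_t$, and we obtain
$$\sum(g_t-R_t)\le9.5\rho m+\frac{80d}{\rho}\sum u_t+\frac{16d\iota}{\rho}+dG .$$

By the replanning rule, $\sum u_t\le2S\iota\cdot SA(1+\log T)\le S^2A\iota^2$. A new group starts only after a replanning or after an interruption. There are fewer than $SA\iota$ replannings. An interruption requires a launch at the step that follows a step of the learner, which has conditional probability at most $3/H$. By Lemma~\ref{lem:coins}(i),
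$$G\le SA\iota+6m/H+\iota.$$
Since $6d/H\le\eta/2\le\rho/2$ and $\kappa(d)=dS^2A\iota^3$, the claim follows.

(ii) If $m\le d\iota$, the sum is at most $m\le\sqrt{\kappa(d)m}$. Otherwise let $h$ be a function that attains the minimum in the definition of $g_{i,d}$. This function is deterministic. We apply Lemma~\ref{lem:potential} with
$$x_t=h(s_t),\quad x'_t=h(s_{t+1}),\quad z_t=R_t-g_{i,d},\quad e_t=0,\quad\lambda=\rho/(16d),$$
where $\rho\le\sqrt{d\iota/m}$ is the largest such power of two. Here $G=1$, so the sum is at most $35\sqrt{d\iota m}\le\sqrt{\kappa(d)m}$.
\end{IEEEproof}

\section{Properties of Checks}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:check}]
(i) We have $\omega_i\le\varepsilon/D_i\le1/(\iota k_i)=w$. By Lemma~\ref{lem:sets}, the confidence sets of every trip contain $P_t$ for all $t\in I_i$.

Call a trip \textit{informative} if the frozen values of $u$ at the pairs it visits, counted with multiplicity, sum to more than $1/\iota$. Suppose that a trip visits $(s,a)$ exactly $\nu(s,a)$ times. It then increases $\sum_{s,a}\log(N(s,a)+1)$ by
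$$\sum_{s,a}\log\Big(1+\frac{\nu(s,a)}{N(s,a)+1}\Big)\ge\frac12\min\Big\{1,\ \sum_{s,a}\frac{\nu(s,a)}{N(s,a)+1}\Big\}.$$
For an informative trip this is at least $1/(2S\iota^2)$. With $M\equiv\kappa(1)$, there are therefore at most $2S^2A\iota^2\log(T+1)\le M/16$ informative trips.

Call a trip \textit{bad} if it lies in $I_i$, fails, and is not informative. We claim that, given the past and confidence sets that contain the kernels of $I_i$, a trip is bad with probability at most $1/16$. A failed trip has $k$ steps, so we may assume that the next $k$ steps lie in $I_i$. By optimism and Markov's inequality,
$$W_0\ge1-D_i/k\ge63/64 .$$
Suppose that after $j$ steps the trip is in state $s\ne b$, and put $v=W_j(s)$ and $f=W_{j+1}(s')-v$. The maximizing $Q$ has $Qf=0$. If $P$ is the true distribution of the next outcome, then \eqref{eq:transfer} with $\lambda=1/6$ gives $|Pf|\le\frac12P[f^2]+30u+4w$. Hence
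$$P[W_{j+1}(s')^2]=v^2+2vPf+P[f^2]\ge v^2-60u-8w .$$
Stop this process at the end of the trip, or just before the step that would make the trip informative, whichever comes first. By optional stopping, the stopped value of $W^2$ has mean at least $(63/64)^2-68/\iota\ge15/16$. This value lies in $[0,1]$ and is $0$ on a bad trip, which proves the claim.

Now suppose that the check makes $M$ trips without passing. By Lemma~\ref{lem:coins}(i), at most $M/8+\iota$ of them are bad. The number $F$ of failed trips therefore satisfies $F\le3M/16+\iota$.

By \eqref{eq:Z}, the successful tests outnumber the failed ones by at most $\sum Z_{sb}\le S^2\iota$. Moreover, every successful transfer is followed by a test, unless it is the last trip. It follows that
$$M\le2S^2\iota+1+4F\le2S^2\iota+1+4\iota+3M/4,$$
which is false for $M=S^2A\iota^3$.

(ii) Let $p$ be the minimum, over pairs $s\ne b$, of the largest probability under $P_t$ of reaching $b$ from $s$ within $k$ steps. Repeated attempts show that $\diam(P_t)\le k/p$, so $p\le1/8$. Fix a pair $(s,b)$ that attains this minimum.

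Replacing $P_t$ by the actual kernels in $I_i$ changes the law of $k$ steps by at most $k\omega_i/2\le1/8$ in total variation. Thus each test of this pair succeeds within $I_i$ with conditional probability at most $1/4$. Starting from any test, $3^{\text{successes}-\text{failures}}$ is then a supermartingale. On $\cE$ it never reaches $3^\iota$, so $Z_{sb}$ never reaches $\iota$.
\end{IEEEproof}

\section{False Alarms}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cost}]
Consider a probe $\rho'\ge\rho$ and a sequence of its own steps with no launch of this probe between them. Its statistic starts from at most $2\kappa/\rho'$ and is positive before the last of these steps. By \eqref{eq:Y}, these steps satisfy
$$\sum(y+\rho'-R_t)\le2\kappa/\rho'+2\le3\kappa/\rho'.$$
By Lemma~\ref{lem:coins}(i), the probe is launched at most $2\rho'\ell/H+\iota$ times in the $\ell$ steps. There are at most $\iota$ precisions, and $\kappa/H=\eta$. The probes therefore contribute at most
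$$\sum_{\rho'\ge\rho}\Big(1+\iota+\frac{2\rho'\ell}{H}\Big)\frac{3\kappa}{\rho'}\le\frac{6(1+\iota)\kappa}{\rho}+6\iota\eta\ell .$$

Similarly, at most $1+\iota+2\ell/H$ audits meet the $\ell$ steps, and each takes at most $\iota\kappa$ steps by Lemma~\ref{lem:audit}. Audits thus take at most $\iota(1+\iota)\kappa+2\iota\eta\ell$ steps, each of which contributes at most $2$. Adding the two contributions gives the first claim. The second follows from $\kappa\le H$ and $\eta\ell\le H$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:false}]
Consider a stage in $I_i$ with $\tau\le\kappa(D_i)/(8\varepsilon^2)$ steps. We show that it raises no alarm. First we prove, by induction, that the guess of each of its epochs satisfies
\begin{equation}\label{eq:legit}
d<2D_i,\qquad\text{and}\qquad\diam(P_t)>d/2\ \text{ for all }t\in I_i .
\end{equation}
This holds for $d=1$. Suppose that it holds for $d$. The first block of the epoch has $\eta/d=1/d\ge\varepsilon/D_i$. A later block has $n\le4\tau$, so
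$$\frac\eta d=\sqrt{\frac{\kappa(1)}{dn}}\ge\sqrt{\frac{\kappa(1)}{8D_i\tau}}\ge\frac{\varepsilon}{D_i}.$$
In both cases $\omega_i\le\eta/d$, and Lemma~\ref{lem:learner}(i) applies to all learners of the block. By Lemma~\ref{lem:dominate}, an overflow implies that $d<\diam(P_t)\le D_i$ for all $t\in I_i$. This is \eqref{eq:legit} for $2d$.

Every check in the epoch has range $k\le d/16$. By \eqref{eq:legit}, $\diam(P_t)\ge8k$ and $\omega_i\le1/d\le1/(4k)$. By Lemma~\ref{lem:check}(ii), no audit passes.

It remains to consider the tests in \eqref{eq:tests}. Put $g^*=g_{i,d}$. We prove by induction over the blocks of the epoch that
\begin{equation}\label{eq:level}
g^*\le y\le g^*+9\iota^2\eta .
\end{equation}
This is clear for the first block. Suppose that it holds for the current one. Each plan used by the main learner dominates all kernels of $I_i$ and has $0\le h\le d$, so its gain is at least $g^*$. We apply Lemma~\ref{lem:learner}(i) to the steps of the main learner, and Lemma~\ref{lem:cost} with $\rho=\eta$ to all other steps. Every initial part of the block then satisfies
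\begin{equation}\label{eq:deficit}
\sum(g^*-R_t)\le11H+10\iota H+3\iota^2H\le4\iota^2H .
\end{equation}
Together with \eqref{eq:level}, this gives $\sum(y-R_t)\le13\iota^2H$, so the first test raises no alarm. The second raises none by Lemma~\ref{lem:learner}(ii), because $y\ge g^*$.

If the block is completed, then \eqref{eq:deficit} and Lemma~\ref{lem:learner}(ii) give $g^*-4\iota^2\eta\le\bar R\le g^*+\eta$. The next block has precision $\eta/2$ and level $\min\{1,\bar R+4\iota^2\eta\}$, so it satisfies \eqref{eq:level}.
\end{IEEEproof}

\section{Detection Delay and the Regret of a Block}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:detect}]
Suppose that the block contains all $m$ steps. Every learner that probe $\rho$ uses during these steps was created in $I_i$. By Lemmas~\ref{lem:dominate} and \ref{lem:learner}(i), its gains are at least $y+11\rho$, and any sequence of its consecutive steps in $I_i$ satisfies
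$$\sum(y+\rho-R_t)\le\kappa/\rho.$$
For $Y_\rho$ to reach $0$, this sum would have to be at least $2\kappa/\rho$ over the steps since $Y_\rho$ last equaled $2\kappa/\rho$. Hence $Y_\rho$ stays positive.

Each of the $m$ steps is therefore taken by an audit or by a probe of precision at least $\rho$. By Lemma~\ref{lem:cost} and the choices of $\rho$ and $m$,
$$\sum(R_t-y)\ge\rho m-10\iota\eta m-3\iota^2\kappa/\rho\ge\rho m/2>\sqrt{\kappa m}.$$
The second test in \eqref{eq:tests} thus raises an alarm at the last of these steps.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:block}]
By the first test in \eqref{eq:tests}, $\sum_{t\in X}(y-R_t)\le13\iota^2H+1$. It remains to bound the \textit{excess} $\sum_{t\in X}(J_t-y)^+$. Call $I_i$ \textit{small} if $k_i\le d/16$, and \textit{large} otherwise.

\textit{Small intervals.} Each step contributes at most $1$, so we count steps. Call a step in a small interval $I_i$ \textit{exposed} if no audit is in progress when it begins and at least $\iota\kappa(k_i)$ steps of $I_i$ remain. The steps that are not exposed belong to audits or lie near the ends of small intervals. By Lemma~\ref{lem:cost}, there are at most $2\iota^2H+128\,\iota\,\cK(X)$ of them.

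Suppose that an audit is launched at an exposed step. Its $k_i$th check has range $k_i$, and it lies in $I_i$ by Lemma~\ref{lem:audit}. By Lemma~\ref{lem:check}(i), the audit passes by then, unless the block ends first. All remaining steps of the block are therefore audit steps. By Lemma~\ref{lem:coins}(ii), at most $\iota H$ exposed steps precede the first such launch. Thus the small intervals contribute $O(\iota^2H+\iota\,\cK(X))$.

\textit{Large intervals.} Here $d<2048D_i$, and so
$$\omega_i\le2048\,\varepsilon/d,\qquad\kappa\le2048\,\kappa(D_i).$$
Let $\gamma_i=\max_{t\in I_i}J_t-y$. The intervals with $\gamma_i\le22\max\{\iota^2\eta,2048\varepsilon\}$ contribute $O(\iota^2H+\varepsilon|X|)$ in total. For each of the others, let $\rho_i$ be the power of two with $11\rho_i\le\gamma_i<22\rho_i$. It is a precision of the block and satisfies the hypotheses of Lemma~\ref{lem:detect}. Put $m_i=\iota^3\kappa/\rho_i^2$.

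Call a step in such an interval exposed if at least $m_i$ steps of $I_i$ remain. Consider the first exposed step at which the corresponding probe $\rho_i$ is launched. At each exposed step this launch has probability $\rho_i/H$, and the excess is less than $22\rho_i$. By Lemma~\ref{lem:coins}(ii), the exposed steps before that launch, or all exposed steps if there is no such launch, contribute at most $22\iota H$.

By Lemma~\ref{lem:detect}, at most $m_i$ steps of the block remain from that launch on, and they all lie in the same interval $I_i$. Moreover, each $I_i$ has fewer than $m_i$ steps that are not exposed. With $\ell_i=|X\cap I_i|$, the excess not yet counted is therefore at most
$$\sum_i22\rho_i\min\{\ell_i,2m_i\}\le22\sum_i\sqrt{2\iota^3\kappa\,\ell_i}=O\Big(\sum_i\sqrt{\iota^3\kappa(D_i)\,\ell_i}\Big).$$
By the Cauchy--Schwarz inequality, this is $O\big(\sqrt{\iota^3\,\cK(X)\,|X|}\big)$.
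\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{BK97} A.~N. Burnetas and M.~N. Katehakis, ``Optimal adaptive policies for Markov decision processes,'' \emph{Math. Oper. Res.}, vol.~22, pp.~222--255, 1997.

\bibitem{JOA10} T.~Jaksch, R.~Ortner, and P.~Auer, ``Near-optimal regret bounds for reinforcement learning,'' \emph{J. Mach. Learn. Res.}, vol.~11, pp.~1563--1600, 2010.

\bibitem{CSZ20} W.~C. Cheung, D.~Simchi-Levi, and R.~Zhu, ``Reinforcement learning for non-stationary Markov decision processes: The blessing of (more) optimism,'' in \emph{Proc. ICML}, 2020.

\bibitem{GOA18} P.~Gajane, R.~Ortner, and P.~Auer, ``A sliding-window algorithm for Markov decision processes with arbitrarily changing rewards and transitions,'' arXiv:1805.10066, 2018.

\bibitem{OGA19} R.~Ortner, P.~Gajane, and P.~Auer, ``Variational regret bounds for reinforcement learning,'' in \emph{Proc. UAI}, 2019.

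\bibitem{WL21} C.-Y. Wei and H.~Luo, ``Non-stationary reinforcement learning without prior knowledge: An optimal black-box approach,'' in \emph{Proc. COLT}, 2021, arXiv:2102.05406.

\bibitem{AGO19} P.~Auer, P.~Gajane, and R.~Ortner, ``Adaptively tracking the best bandit arm with an unknown number of distribution changes,'' in \emph{Proc. COLT}, 2019, pp.~138--158.

\bibitem{CLLW19} Y.~Chen, C.-W. Lee, H.~Luo, and C.-Y. Wei, ``A new algorithm for non-stationary contextual bandits: Efficient, optimal and parameter-free,'' in \emph{Proc. COLT}, 2019.

\bibitem{Z26} M.~Zhang, ``Toward optimal switching regret for multi-armed bandits with oblivious adversary,'' arXiv:2609.13547, 2026.

\bibitem{WF22} A.~Warner and G.~Fellouris, ``Sequential change diagnosis revisited and the Adaptive Matrix CuSum,'' arXiv:2211.12980, 2022.

\bibitem{Page54} E.~S. Page, ``Continuous inspection schemes,'' \emph{Biometrika}, vol.~41, pp.~100--115, 1954.

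\bibitem{FPL20} R.~Fruit, M.~Pirotta, and A.~Lazaric, ``Improved analysis of UCRL2 with empirical Bernstein inequality,'' arXiv:2007.05456, 2020.

\bibitem{LSZ93} M.~Luby, A.~Sinclair, and D.~Zuckerman, ``Optimal speedup of Las Vegas algorithms,'' \emph{Inform. Process. Lett.}, vol.~47, pp.~173--180, 1993.

\bibitem{TPVL21} J.~Tarbouriech, M.~Pirotta, M.~Valko, and A.~Lazaric, ``A provably efficient sample collection strategy for reinforcement learning,'' in \emph{Proc. NeurIPS}, 2021.

\bibitem{Mao20} W.~Mao, K.~Zhang, R.~Zhu, D.~Simchi-Levi, and T.~Ba\c{s}ar, ``Model-free non-stationary RL: Near-optimal regret and applications in multi-agent RL and inventory control,'' arXiv:2010.03161, 2020.

\bibitem{ZJ19} Z.~Zhang and X.~Ji, ``Regret minimization for reinforcement learning by evaluating the optimal bias function,'' in \emph{Proc. NeurIPS}, 2019.

\end{thebibliography}

\end{document}
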